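\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=28mm,bottom=28mm]{geometry}
\usepackage{times}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\canmod}{X_{can}}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\title{A short proof of the rank criteria for special\\ bicanonical fibers of Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreyer and Stenger characterized the torsion fibers and the hyperelliptic fibers of a marked numerical Godeaux surface by the ranks of two blocks of the presentation matrix of its canonical ring. We give a short proof of both criteria which uses neither computer algebra nor the classification of Godeaux surfaces with torsion. We also parametrize their hyperelliptic locus by a one-line formula.
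\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{SS20}, building on \cite{Stenger}, Schreyer and Stenger construct numerical Godeaux surfaces $X$ from a free resolution of the canonical ring. They treat \emph{marked} surfaces: the pencil $|2K_X|$ has no fixed part, and it has four distinct base points, which are numbered. The first matrix of the resolution contains a $4\times 6$ block $a$ and a $3\times 12$ block $e$ of linear forms on $\PP^1\cong|2K_X|$. The entries of $a$ parametrize a line in a complete intersection $Q\subset\PP^{11}$ of four quadrics. See \cite{Szabo} for a recent application of this model.

The main result of their sequel \cite[Theorems 2.2 and 2.5]{SS22} says that these blocks detect the special members $C_q$ of the pencil:
\begin{align*}
C_q \text{ is a torsion fiber} &\iff \rank e(q)\le 2,\\
C_q \text{ is hyperelliptic} &\iff \rank a(q)=3.
\end{align*}
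Their proof decomposes two determinantal ideals on $Q$ with \emph{Macaulay2}. To see that $e$ drops rank at a torsion fiber, they construct $8$-dimensional families with torsion $\mathbb Z/3$ and $\mathbb Z/5$ and appeal to the irreducibility theorems of Miyaoka \cite{Miyaoka} and Reid \cite{Reid}. The second criterion is deduced from the first, together with the description of bicanonical curves by Catanese and Pignatelli \cite[Lemma 1.10]{CP}. We know of no other proof in the literature.

We prove both criteria by computing the cokernels of $e(q)$ and $a(q)$ on the curve $C_q$. The first cokernel detects base points of $|3K_X|$. The second is determined by a count of quadrics, for which B\'ezout's theorem suffices. The results are Theorems \ref{thm:tors} and \ref{thm:hyp}. The second one gives the rank of $a(q)$ for every fiber. Apart from the basic theory of surfaces, the only geometric input is that the canonical system of a $2$-connected curve of positive genus is free.

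In Section \ref{sec:loci} we recover, also by hand, the loci $V_{tors}$ and $V_{hyp}$ in $Q$ which correspond to the special fibers, and the birational parametrization of $V_{hyp}$ in \cite[Theorem 2.9]{SS22}. The rank criteria do not depend on that part.

Several ingredients are known. Lemma \ref{lem:conn} is a case of Bombieri's connectedness lemma \cite[\S4, Lemma 2]{Bombieri}. The link between torsion and tricanonical base points is due to Miyaoka \cite{Miyaoka}, and the division into three types of fibers is that of \cite{CP}. The proofs in \cite{SS22} already observe that a drop in the rank of $e$ produces a base point, and that the three quadrics through a twisted cubic lower the rank of $a$. Our count of quadrics is the elementary genus $4$ case of Max Noether's theorem. We prove what we need of these facts.

\section{Preliminaries}

We work over $\CC$ and fix some notation.
\begin{itemize}
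\item $X$ is a marked numerical Godeaux surface with canonical divisor $K$. Thus $X$ is minimal of general type with $K^2=1$ and $h^0(K)=h^1(\sO_X)=0$.
\item $p_0,\dots,p_3$ are the base points of $|2K|$.
\item $R=\bigoplus_n H^0(X,nK)$ is the canonical ring, so $\dim R_n=\binom n2+1$ for $n\ge2$.
\item $\pi\colon X\to\canmod=\Proj R$ is the map to the canonical model. We also write $K$ for the canonical divisor of $\canmod$, which is Cartier and ample.
\end{itemize}

Let $x_0,x_1$ and $y_0,\dots,y_3$ be bases of $R_2$ and $R_3$, and let $S=\CC[x_0,x_1,y_0,\dots,y_3]$ with $\deg x_i=2$ and $\deg y_j=3$. The blocks $a$ and $e$ are defined by the minimal presentation \cite[Section 2]{SS20}
\begin{equation}\label{eq:pres}
0\leftarrow R\leftarrow S\oplus S(-4)^4\oplus S(-5)^3\xleftarrow{\ d_1\ } S(-6)^6\oplus S(-7)^{12}\oplus S(-8)^8 .
\end{equation}
Namely, $a$ is the component $S(-6)^6\to S(-4)^4$ of $d_1$, and $e$ is the component $S(-7)^{12}\to S(-5)^3$. Their entries have degree $2$, so they are linear forms in $x_0,x_1$. We denote the generators of degree $4$ by $z_0,\dots,z_3$.

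Fix $q\in\PP^1$, and choose a basis $l,x$ of $R_2$ with $l(q)=0$ and $x(q)=1$. The \emph{fiber} over $q$ is the curve $C=C_q=\divi(l)\subset\canmod$. We put
\[
\tC=\pi^*C\in|2K|,\qquad A=R/lR .
\]
Then $\dim A_3=4$ and $\dim A_6=16-7=9$. By adjunction, $C$ and $\tC$ have arithmetic genus $4$, and their dualizing sheaves are the restrictions of $\sO(3K)$.

\begin{lemma}\label{lem:marked}
\begin{enumerate}
\item[(i)] The curve $C$ is reduced. The zeros of $x$ on $C$ are the points $p_i$. They are smooth points of $C$ and simple zeros.
\item[(ii)] Either $C$ is irreducible, or it has two components, each of which has $K$-degree $1$ and contains two of the $p_i$.
\item[(iii)] The $y_i$ can be chosen so that $y_i(p_j)\ne0$ if and only if $i=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $X$, the divisors of $l$ and $x$ have no common component and have intersection number $4$. So they meet transversally in the reduced scheme $Z=\{p_0,\dots,p_3\}$. No curve contracted by $\pi$ meets $Z$, since it would lie in both divisors. A component $\Gamma$ of $\tC$ contains exactly $2K\Gamma$ points of $Z$. Unless it is contracted, it therefore has multiplicity one in $\tC$. As $K\tC=2$, this gives (i) and (ii).

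The Koszul sequence
\[
0\to\sO_X(-K)\to\sO_X(K)^2\to\mathcal I_Z(3K)\to0
\]
and $h^0(K)=h^1(-K)=0$ give $h^0(\mathcal I_Z(3K))=0$. So evaluation at $Z$ is an isomorphism $R_3\to\CC^4$, which proves (iii).
\end{proof}

From now on the $y_i$ are chosen as in (iii). Since $\canmod$ is normal and $C$ is reduced, a homogeneous element of $R$ is zero in $A$ exactly when it vanishes on $C$. We write $A_3^2\subset A_6$ for the span of the products $y_iy_j$, $0\le i\le j\le3$.

\begin{lemma}\label{lem:ranks}
\begin{enumerate}
\item[(i)] We have $\rank e(q)\le2$ if and only if $|3K|$ has a base point on $C$.
\item[(ii)] We have $\rank a(q)=\dim(A_3^2+\CC x^3)-5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reduce \eqref{eq:pres} modulo $l,y_0,\dots,y_3$. The remaining variable $x$ has even degree, so the part of odd degree is the map
\[
x\cdot e(q)\colon \CC[x](-7)^{12}\to\CC[x](-5)^3 .
\]
Hence $\coker e(q)\cong\bigl(R/(l,y_0,\dots,y_3)\bigr)_n$ for every odd $n\ge7$. If $l,y_0,\dots,y_3$ have no common zero on $\canmod$, the right side vanishes for large $n$. If they have a common zero, it is nonzero for all large $n$, because $|nK|$ is then free.

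(ii) Take the part of degree $6$ of \eqref{eq:pres}, and divide by $S_6\cdot 1$ and by the multiples of $l$. What remains is the space with basis $xz_0,\dots,xz_3$ modulo the columns of $a(q)$. Hence $\coker a(q)\cong A_6/(A_3^2+\CC x^3)$, and $\dim A_6=9$ gives the formula.
\end{proof}

\section{Special bicanonical fibers}

We use the definitions of \cite{SS22}. The fiber $C$ is a \emph{torsion fiber} if $\tC=D_1+D_2$ with $D_1\in|K+\tau|$ and $D_2\in|K-\tau|$ for a nonzero torsion class $\tau\in\Pic X$. It is (honestly) \emph{hyperelliptic} if it has a finite morphism of degree $2$ to $\PP^1$.

An effective divisor $D$ on a smooth projective surface is \emph{$2$-connected} if $BB'\ge2$ for every decomposition $D=B+B'$ into nonzero effective divisors. We need the following standard fact \cite[Theorem 3.3(b)]{CFHR}:
\begin{equation}\label{eq:free}
\text{if $D$ is $2$-connected and $p_a(D)>0$, then $\omega_D$ is globally generated.}
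\end{equation}

\begin{lemma}\label{lem:conn}
If $C$ is not a torsion fiber, then $\tC$ is $2$-connected.
\end{lemma}

\begin{proof}
Let $\tC=B+B'$ with $B,B'>0$. We may assume $KB\in\{0,1\}$. If $KB=0$, then $BB'=-B^2$ is positive by the Hodge index theorem and even by adjunction. If $KB=1$, then $K(B-K)=0$ and $BB'=1-(B-K)^2$. By the index theorem this is at least $2$ unless $\tau=B-K$ is numerically trivial. In that case $\tau$ is torsion because $h^1(\sO_X)=0$, and nonzero because $h^0(K)=0$, so $C$ is a torsion fiber.
\end{proof}

\begin{theorem}\label{thm:tors}
Let $X$ be a marked numerical Godeaux surface and $q\in\PP^1$. Then $C_q$ is a torsion fiber if and only if $\rank e(q)\le2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ranks}(i), we must show that the torsion fibers are exactly the fibers which contain a base point of $|3K|$.

If $C$ is not a torsion fiber, then $\sO_{\tC}(3K)$ is globally generated by Lemma \ref{lem:conn} and \eqref{eq:free}. Its sections lift to $X$ since $h^1(K)=0$. So there is no base point on $C$.

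Now let $\tC=D_1+D_2$ be a torsion fiber. By Lemma \ref{lem:marked}(ii) we may number the points so that $p_0,p_1\in D_1$ and $p_2,p_3\in D_2$. The sections of $3K$ which vanish on $D_1$ lie in $\langle y_2,y_3\rangle$. They form a space of dimension $h^0(2K-\tau)\ge2$, by Riemann--Roch. The same argument applies to $D_2$, and so
\begin{equation}\label{eq:split}
y_2,y_3\text{ vanish on }D_1,\qquad y_0,y_1\text{ vanish on }D_2 .
\end{equation}
Since $D_1D_2=1$, the two divisors meet, and a common point is a base point of $|3K|$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $X$ be a marked numerical Godeaux surface and $q\in\PP^1$. Then
\[
\rank a(q)=\begin{cases}
2&\text{if $C_q$ is a torsion fiber,}\\
3&\text{if $C_q$ is hyperelliptic,}\\
4&\text{otherwise.}
\end{cases}
\]
In particular, $C_q$ is hyperelliptic if and only if $\rank a(q)=3$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ranks}(ii), we must show that $A_3^2+\CC x^3$ has dimension $7$, $8$ and $9$ in the three cases.

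\smallskip\noindent\emph{Torsion fibers.}
By \eqref{eq:split}, $A_3^2$ is spanned by $y_0^2,y_0y_1,y_1^2$ and $y_2^2,y_2y_3,y_3^2$. These are independent, since $y_0/y_1$ is nonconstant on one component of $C$ and $y_2/y_3$ on the other. They all vanish at the base point of $|3K|$ on $C$. This point is not one of the $p_i$, so $x^3$ does not vanish there. The dimension is $6+1$.

\smallskip\noindent\emph{Hyperelliptic fibers.}
Let $\psi\colon C\to\PP^1$ be a double cover. Since $p_a(C)=4$, we have $\psi_*\sO_C=\sO\oplus\sO(-5)$ and $\omega_C=\psi^*\sO(3)$. So $A_3=H^0(\omega_C)$ consists of the pullbacks of the binary cubics, and $A_3^2$ consists of the pullbacks of the binary sextics. The four points $\psi(p_i)$ are distinct by Lemma \ref{lem:marked}(iii). If $x^3=\psi^*f$, then the nonzero sextic $f$ vanishes at each of them to order at least $3/2$, hence at least $2$. This is impossible, so the dimension is $7+1$.

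\smallskip\noindent\emph{All other fibers.}
By the proof of Theorem \ref{thm:tors}, the $y_i$ define a finite morphism $\phi\colon C\to\PP^3$. Its image $Y$ contains the four coordinate points, so it does not lie in a plane.

We claim that no component of $Y$ is a line. Otherwise $C$ has two components, say $\Gamma\ni p_0,p_1$ and $\Gamma'\ni p_2,p_3$, and $y_2,y_3$ vanish on $\Gamma$. We use the same letters for their strict transforms on $X$. Let $B$ be the greatest common divisor of $\tC$, $\divi(y_2)$ and $\divi(y_3)$, and put $B'=\tC-B$. Then $\Gamma\le B$ and $\Gamma'\le B'$, so $KB'=1$. No component of $B'$ lies in both of the divisors
\[
\divi(y_2)-B,\quad \divi(y_3)-B\quad\in\ |3K-B|=|K+B'| .
\]
So $K+B'$ has nonnegative degree on every component of $B'$. Its degree on $\Gamma'$ is positive, because $\divi(y_2)-B$ contains $p_3$ but not $p_2$. Thus the even number $(K+B')B'$ is at least $2$, and
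\[
BB'=3KB'-(K+B')B'\le1 .
\]
This contradicts Lemma \ref{lem:conn} and proves the claim.

The curve $C$ is irreducible of $3K$-degree $6$, or it has two components of $3K$-degree $3$. By the claim, either $\deg Y=6$, or $\phi$ has degree $2$ onto an irreducible cubic. Such a cubic spans $\PP^3$, so it is isomorphic to $\PP^1$ and $C$ would be hyperelliptic. Hence $\deg Y=6$.

If two distinct quadrics contained $Y$, they would have a common plane by B\'ezout's theorem. Then $Y$ would lie in the union of this plane and a line, hence in the plane by the claim. So at most one quadric contains $Y$, and $\dim A_3^2\ge10-1=\dim A_6$.
\end{proof}

\subsection{The hyperelliptic locus and the torsion locus}\label{sec:loci}

We now take a standard resolution in the sense of \cite[Section 3]{SS20}, which is the setting in which $Q$ is defined. The six relations of degree $6$ then read
\begin{equation}\label{eq:rel}
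y_iy_j+a_{ij}z_i+a_{ji}z_j+P_{ij}(x_0,x_1)=0\qquad(0\le i<j\le3),
\end{equation}
with cubic forms $P_{ij}$. So column $\{i,j\}$ of $a$ has the entry $a_{ij}$ in row $i$, the entry $a_{ji}$ in row $j$, and zeros elsewhere. The twelve numbers $a_{ij}(q)$ give a point of $Q\subset\PP^{11}$, which we also call $a(q)$.

Put $b_{ij}=(-1)^{i+j+1}a_{ij}$. This changes the signs of two columns of $a$. In these coordinates the four quadrics which define $Q$ (see \cite[Section 1]{SS22}) take the symmetric form
\begin{equation}\label{eq:Q}
b_{ij}b_{ik}+b_{ji}b_{jk}+b_{ki}b_{kj}=0\qquad(0\le i<j<k\le3).
\end{equation}

For each partition $\{i,j\}\cup\{k,m\}$ of $\{0,1,2,3\}$, the variety $Q$ contains the $\PP^3$ on which all coordinates other than $b_{ij},b_{ji},b_{km},b_{mk}$ vanish. Let $V_{tors}$ be the union of these three spaces. Let $U\subset Q$ be the set of points at which $\rank a\le3$ and no coordinate vanishes, and let $V_{hyp}$ be its closure. We regard $t=(t_0,\dots,t_3)$, up to translation and scaling, as a point of $\PP^2$.

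\begin{theorem}\label{thm:param}
The formula
\begin{equation}\label{eq:param}
b_{ij}=\frac{\lambda_i\lambda_j^2}{t_i-t_j}
\end{equation}
defines an isomorphism onto $U$ from the set of $(\lambda,t)\in\PP^3\times\PP^2$ with nonzero $\lambda_i$ and distinct $t_i$. In particular, $V_{hyp}$ is irreducible and rational of dimension $5$.
\end{theorem}

\begin{proof}
Let $b$ be a point with no zero coordinate. The rows of $a$ are dependent if and only if there is a vector $\lambda\ne0$ with
\begin{equation}\label{eq:lambda}
\lambda_ib_{ij}+\lambda_jb_{ji}=0\qquad(i\ne j).
\end{equation}
Then all $\lambda_i$ are nonzero, and $\lambda_j/\lambda_0=-b_{0j}/b_{j0}$. Put $t_{ij}=\lambda_i\lambda_j^2/b_{ij}$. Condition \eqref{eq:lambda} says that $t_{ji}=-t_{ij}$, and the left side of \eqref{eq:Q} becomes
\[
-(\lambda_i\lambda_j\lambda_k)^2\,\frac{t_{ij}+t_{jk}+t_{ki}}{t_{ij}t_{jk}t_{ki}} .
\]
So $b$ lies in $Q$ if and only if $t_{ij}=t_i-t_j$ for some $t$. This shows that \eqref{eq:param} maps onto $U$, and it gives the inverse morphism.
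\end{proof}

Thus $V_{hyp}$ is the only irreducible component of $Q\cap\{\rank a\le3\}$ which lies in no coordinate hyperplane. This identifies it with the component $V(J_{hyp})$ of \cite{SS22}.

\begin{corollary}\label{cor:loci}
The fiber $C_q$ is a torsion fiber if and only if $a(q)\in V_{tors}$. It is hyperelliptic if and only if $a(q)\in V_{hyp}\setminus V_{tors}$.
\end{corollary}

\begin{proof}
We have $\rank a\le2$ on $V_{tors}$ and $\rank a\le3$ on $V_{hyp}$. By Theorem \ref{thm:hyp}, it suffices to show that torsion fibers give points of $V_{tors}$ and hyperelliptic fibers give points of $V_{hyp}$.

The elements $x^2,z_0,\dots,z_3$ form a basis of $A_4$, and $x$ is a nonzerodivisor in $A$. So \eqref{eq:rel} shows that
\begin{equation}\label{eq:ker}
\text{if }\textstyle\sum_{i<j}\alpha_{ij}y_iy_j\text{ vanishes on $C$, then }a(q)\alpha=0 .
\end{equation}
On a torsion fiber, $y_0y_2$, $y_0y_3$, $y_1y_2$ and $y_1y_3$ vanish by \eqref{eq:split}. The corresponding columns of $a(q)$ are zero, so $a(q)\in V_{tors}$.

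Let $C$ be hyperelliptic. The $y_i$ map it to a twisted cubic through the coordinate points, and the projection from any of these points is a smooth conic. So for distinct $i,j,k$ there is a relation $\alpha y_iy_j+\beta y_jy_k+\gamma y_ky_i=0$ on $C$ with $\alpha\beta\gamma\ne0$. By \eqref{eq:ker}, $\alpha a_{ij}(q)+\gamma a_{ik}(q)=0$. Hence each row of $a(q)$ is zero or has three nonzero entries. If no row is zero, then $a(q)\in U$.

Otherwise exactly one row is zero, since the rank is $3$. By symmetry let it be row $0$, and put $\lambda_j=b_{j0}$ for $j=1,2,3$. The three equations \eqref{eq:Q} which involve the index $0$ give \eqref{eq:lambda} for the indices $1,2,3$. As in the last proof, the fourth equation then gives $t_1,t_2,t_3$ such that \eqref{eq:param} holds for these indices. Now put $t_0=-\lambda_0^2$ in \eqref{eq:param} and let $\lambda_0\to\infty$. Then $b_{j0}\to\lambda_j$ and $b_{0j}\to0$, so $a(q)$ is a limit of points of $U$.
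\end{proof}

\begin{remark}
It is necessary to remove $V_{tors}$ in the corollary, because $V_{tors}\subset V_{hyp}$. To see this, fix $t_1\ne t_3$, put $t_0=t_1+\varepsilon u$ and $t_2=t_3+\varepsilon v$ in \eqref{eq:param}, and let $\varepsilon\to0$. The limit is a general point of one component of $V_{tors}$. So \cite[Corollary 2.6]{SS22}, which omits this exception, should be read as a statement about fibers that are not torsion fibers.
\end{remark}

\begin{remark}
The map $\PP(\sO_{\PP^1}\oplus\sO_{\PP^1}(2))\times(\PP^1)^3\dashrightarrow V_{hyp}$ of \cite[Theorem 2.9]{SS22} is \eqref{eq:param} in other coordinates. In this remark, $v,w,x,y,z$ denote the coordinates used there. Put $x_2=x_0+x_1$, $w_2=w_0+w_1$, $\Delta=x_1w_1-x_0w_0$, and
\[
\lambda=\Bigl(-\frac{v_1w_0w_1w_2}{v_0\Delta},\ \frac{z_0}{x_1z_1},\ \frac1{x_0},\ \frac{y_0}{x_2y_1}\Bigr),\qquad
t=-\frac1\Delta\bigl(0,\ w_0x_0x_2,\ w_1x_1x_2,\ w_2x_0x_1\bigr).
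\]
Then $t_1-t_3=x_0$, $t_3-t_2=x_1$ and $t_1-t_2=x_2$. The twelve polynomials of that theorem are the $a_{ij}$ given by \eqref{eq:param}, multiplied by $v_0^2\Delta(x_0x_1x_2y_1z_1)^2$. The substitution is birational: $t$ determines $(x_0:x_1)$ and then $(w_0:w_1)$, after which $\lambda$ determines the remaining three ratios. So their map is birational onto $V_{hyp}$.
\end{remark}

\section*{Summary}

For every fiber of every marked numerical Godeaux surface, the two rank criteria of \cite{SS22} follow from Lemma \ref{lem:ranks} and the geometry of that one curve. Their proof uses the resolution only through the degrees in \eqref{eq:pres}. The equations of $Q$ enter only in the description of $V_{tors}$ and $V_{hyp}$. The remaining results of \cite{SS22}, such as the construction of families with prescribed special fibers and the study of ghost components, are neither used nor reproved here.

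\end{document}
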